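\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prg}[1]{\par\bigskip\noindent\refstepcounter{theorem}{\bf\thetheorem\ \ #1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\IH}{I\!\!H}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pp}{{\overline p}}
\newcommand{\qq}{{\overline q}}
\newcommand{\tp}{{\overline t}}
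\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\hor}{hor}

\title{\Large\bf Finiteness and Poincar\'e duality of the basic intersection cohomology of a singular Riemannian foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the basic intersection cohomology $\IH^*_\pp(M/\F)$ of an arbitrary singular Riemannian foliation $\F$ on a compact manifold $M$ is finite dimensional and satisfies Poincar\'e duality, twisted by a canonical flat line bundle. On a complete manifold, finiteness holds as soon as the space of leaf closures is compact, and duality always holds.
\end{abstract}

\bigskip

Our subject is a singular Riemannian foliation $\F$ (SRF for short) on a complete Riemannian manifold $M$. When $M$ is compact its basic cohomology is finite dimensional \cite{W}, but it can fail Poincar\'e duality, even for an isometric flow \cite{RSW1}. The basic intersection cohomology $\IH^*_\pp(M/\F)$ (BIC for short) of Saralegi-Aranguren and Wolak \cite{SW1,SW2} was designed to repair this.

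For a regular foliation the BIC is the basic cohomology, whose finiteness and duality are proved in \cite{ESH,EH,KT,Se}. With singular leaves, both properties are known for Riemannian flows \cite{RP} and for abelian isometric actions \cite{SW2}. For the orbits of any isometric action on a compact manifold, finiteness is the main theorem of \cite{SW3}, and duality is proved in \cite{SW4} when the action is orientable. For a general SRF the group of top degree is computed in \cite{RSW1}, and duality is set as a goal in \cite{RSW2}. To our knowledge, both finiteness and duality have remained open in that generality.

The purpose of this work is to prove them for every SRF and every perversity.
\begin{itemize}
\item[-] If the space of leaf closures is compact, for instance if $M$ is compact, then the BIC with coefficients in any flat vector bundle is finite dimensional (Theorem \ref{finite}).
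\item[-] There is a canonical flat line bundle $\cP$ on $M$ such that $\IH^i_\pp(M/\F)$ is the dual of $\IH^{s-i}_{\qq,c}(M/\F;\cP)$. Here $s=\codim\F$, the perversities are complementary, and $c$ stands for transversally compact supports (Theorem \ref{duality}).
\item[-] For compact $M$ the pairing is an integral, and $\cP$ is trivial exactly when the regular stratum is transversally orientable and taut (Corollary \ref{compact}).
\end{itemize}

The proof in \cite{SW3} rests on a compact group acting on $M$ and on its twisted products $K\times_HN$. We have no such group. We show instead that a tube around a leaf closure is a twisted product $Y\times_HV$, where $Y$ is a manifold with a transversally parallelizable foliation with dense leaves. This reduces the BIC of a tube to that of a sphere of smaller dimension. The bundle $\cP$ is built on each tube, and duality itself provides the gluing.

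\medskip

Section 1 describes the tubes and Section 2 recalls the BIC. The complex of a tube is computed in Section 3. Finiteness is proved in Section 4 and duality in Section 5.

\medskip

Throughout, $M$ is a connected complete Riemannian manifold without boundary, $\F$ is an SRF on $M$ of codimension $s$, and all maps and forms are smooth. A flat bundle is a real vector bundle of finite rank with a flat connection.

\section{Singular Riemannian foliations}

We build here the model of a neighborhood of a leaf closure. Linearized vector fields, adapted connections and lifts to frame bundles come from \cite{Mo,MR,AR,AIMS,dMS}, where closely related models appear. We prove the version that we need.

\prg{Local structure}
An SRF is a partition of $M$ into connected injectively immersed submanifolds, the {\em leaves}, with two properties. The vector fields tangent to the leaves span the tangent space $T_x\F$ of the leaf at each point $x$. A geodesic perpendicular to one leaf is perpendicular to all the leaves it meets. The {\em strata} are the components of the sets on which $\dim T_x\F$ is constant. We use the following facts (see \cite[Ch.~6]{Mo}, \cite{BM}, \cite{AR}).

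\begin{itemize}
\item[(F1)] The strata form a locally finite family of submanifolds. One of them, the regular stratum $R$, is open and dense, and the others have codimension at least $2$. On each stratum $\F$ is a regular foliation and the metric is bundle-like.

\item[(F2)] Let $x$ be a point of a stratum $S$. The Euclidean space $(T_x\F)^\perp$ carries an SRF $\F_x$, invariant under positive homotheties, which $\exp_x$ identifies near the origin with the trace of $\F$ on the slice. It is the product of the foliation by points of $(T_x\F)^\perp\cap T_xS$ and of a cone $c\G$ on $(T_xS)^\perp$. The {\em link} $\G$ is an SRF without point leaves on the unit sphere $\Sp^n$ of $(T_xS)^\perp$. There is a {\em conical chart} $(u,z,v)$ centered at $x$, in which a leaf is the product of the $u$-space, a point $z$ and a leaf of $c\G$. Thus $S=\{v=0\}$, and $z$ and $|v|^2$ are constant on the leaves of the chart.

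\item[(F3)] The leaf closures are submanifolds and form a partition of $M$. The distance to one of them is constant on each of the others.
\end{itemize}

By (F3) the leaf closures form a metric space $X$ whose closed balls are compact. The saturated open subsets of $M$ are the preimages of the open subsets of $X$. All the leaves in a leaf closure are dense in it, so by semicontinuity they have the same dimension. Hence a leaf closure lies in one stratum and carries a regular Riemannian foliation.

A vector field is {\em foliated} if its brackets with the fields tangent to the leaves are tangent to the leaves.

\begin{lemma}\label{fields}
Let $Z$ be a vector field on an open subset of $M$.

{\rm(a)} If $Z$ is tangent to the leaves on a dense subset, then it is tangent to them everywhere.

{\rm(b)} If $Z$ is foliated on $R$, then it is foliated and its local flow preserves $T\F$.
\end{lemma}

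\begin{proof}
Take a conical chart at $x$ and let $Z_v$ be the $v$-component of $Z$.

(a) By density $Z(z)=0$ and $\langle Z_v,v\rangle=0$. Differentiating the last equation at $x$ gives $Z_v(x)=0$. So $Z(x)\in T_x\F$.

(b) The field $Z$ is foliated by (a). Therefore $Z(|v|^2)=2\langle Z_v,v\rangle$ is constant on the leaves. Evaluate it at $(0,0,\lambda v)$, divide by $\lambda$ and let $\lambda\to0$. We find that $v\mapsto\langle Z_v(x),v\rangle$ is constant on the leaves of $\G$. If $Z_v(x)\neq0$, the unique maximum of this function on $\Sp^n$ is a point leaf, which is impossible. So $Z$ is tangent to all the strata and its flow preserves them. On each stratum $Z$ is a foliated field of a regular foliation, and the claim follows.
\end{proof}

\prg{Tubes}
Fix a leaf closure $B$. Write $\cB$ for its foliation, $k$ for the codimension of $\cB$ in $B$, and $\pi\colon E\to B$ for its normal bundle in $M$. Let $h_\lambda$ be multiplication by $\lambda>0$ in $E$.

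\begin{proposition}\label{tube}
For small $\varepsilon$, the exponential map is a diffeomorphism from $\{v\in E: |v|<\varepsilon\}$ onto $T=\{d(\cdot,B)<\varepsilon\}$. The pull-back of $\F$ extends to a foliation of $E$ invariant under all the $h_\lambda$, and $T$ is foliated diffeomorphic to $E$.
\end{proposition}

\begin{proof}
Fix $x\in B$. Choose $\varepsilon$ such that the unit geodesics leaving $x$ perpendicularly to $B$ realize the distance to $B$ up to time $\varepsilon$. Let $w$ be a point with $0<r=d(w,B)<\varepsilon$. By (F3), the closure of its leaf contains a point $y$ with $d(x,y)=r=d(y,B)$. The segment from $x$ to $y$ extends to a point $y'$ with $d(y',B)=\varepsilon$ and $d(y,y')=\varepsilon-r$. By (F3) again, the closure of the leaf of $y'$ contains a point $w'$ with $d(w,w')\le\varepsilon-r$ and $d(w',B)=\varepsilon$. So $w$ is interior to a shortest path from $B$ to $w'$. Thus $T$ misses the cut locus of $B$, which proves the first assertion.

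The function $\frac12|v|^2$ is constant on the leaves, so its gradient is foliated on $R$. This gradient is the Euler field of $E$. By Lemma \ref{fields} the $h_\lambda$ preserve the foliation, which therefore extends to $E$. The map $v\mapsto(1-|v|^2/\varepsilon^2)^{-1/2}v$ acts on each leaf as a homothety and gives the last assertion.
\end{proof}

We call such a $T$ a {\em tube} and identify it with $(E,\F)$. The tubes form a basis of the topology of $X$.

\begin{lemma}\label{connection}
The bundle $E$ has a metric connection with the following properties.

{\rm(a)} The horizontal lift of a local vector field of $B$ which is tangent to $\cB$ (resp.\ foliated) is tangent to $\F$ (resp.\ foliated).

{\rm(b)} For $v\in E_b$, the space $T_v\F$ is the direct sum of the horizontal lift of $T_b\cB$ and of the tangent space at $v$ to the restriction of $\F_b$ to $E_b$.
\end{lemma}

\begin{proof}
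Let $w\in T_v\F$. The vectors $dh_\lambda(w)$ are tangent to $\F$ and tend to $d\pi(w)\in T_bB$ as $\lambda\to0$. So $d\pi(w)$ is annihilated by $dz$ in a conical chart at $b$, and it is tangent to the stratum. This proves $d\pi(T\F)\subset T\cB$.

Let $Z$ be a vector field defined near an open subset of $B$ and tangent to $B$. In a trivialization write $Z=f(b,v)\partial_b+g(b,v)\partial_v$, with $g(b,0)=0$. Then $h_\lambda^*Z=f(b,\lambda v)\partial_b+\lambda^{-1}g(b,\lambda v)\partial_v$ converges smoothly to a linear vector field $Z^\ell$ which projects onto $Z|_B$. Three properties pass from $Z$ to $Z^\ell$: annihilating $|v|^2$, being tangent to $\F$, and being foliated on $R$.

Take a local frame of $T\cB$ which is the restriction of fields $Z_i$ tangent to $\F$, and declare the $Z_i^\ell$ horizontal. A partition of unity on $B$ turns these choices into a metric connection along $T\cB$ whose horizontal vectors are tangent to $\F$.

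Now let $\zeta$ be a local section of $Q=(T\cB)^\perp\subset TB$, with dual $1$-form $\zeta^\flat$ on $B$. Let $Z$ be the field dual to $\pi^*\zeta^\flat$ for the metric of $M$, transported by the exponential map. It restricts to $\zeta$ on $B$. It annihilates $|v|^2$, because $\pi^*\zeta^\flat$ vanishes on the Euler field. The map $\zeta\mapsto Z^\ell$ is linear over the functions on $B$, and we use it to define the connection along $Q$. If $\zeta$ is foliated, then $\zeta^\flat$ and $\pi^*\zeta^\flat$ are basic. So $Z$ and $Z^\ell$ are foliated on $R$, and Lemma \ref{fields} gives (a).

Finally $E_b$ contains $(T_bS)^\perp$, where $S$ is the stratum of $b$. By (F2) it is saturated for $\F_b$, and $T_v\F\cap E_b=T_v\F_b$. This gives (b).
\end{proof}

\prg{Twisted product}
Fix a fiber $V$ of $E$ and let $\cV$ be its foliation. We call $(V,\cV)$ the {\em slice}. By (F2) it is either a vector space foliated by points or a product $\R^a\times c\Sp^n$, where $\R^a$ is foliated by points and $1\le n<\dim M$. Put $l=\codim_V\cV$, so that $s=k+l$.

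\begin{proposition}\label{model}
There exist a compact Lie group $H$ acting orthogonally on $V$ and preserving $\cV$, a principal $H$-bundle $Y\to B$, and an $H$-invariant regular foliation $\cY$ of $Y$ with dense leaves, with the following properties.

{\rm(a)} $E=Y\times_HV$. The projection $\Pi\colon Y\times V\to E$ sends $T\cY\times T\cV$ onto $T\F$, and $Y\to B$ sends $T\cY$ onto $T\cB$.

{\rm(b)} The Lie algebra $\fh$ of $H$ has an ideal $\fn$ whose fundamental fields are tangent to $\cY$ and to $\cV$.

{\rm(c)} There are $\cY$-basic $1$-forms $\sigma_1,\dots,\sigma_k,\vartheta_1,\dots,\vartheta_r$ which are at each point a basis of the annihilator of $T\cY$. The real span of the $\sigma_i$ and that of the $\vartheta_j$ are $H$-invariant. The $\sigma_i$ vanish on the $H$-orbits, and $\vartheta_j(\xi_i)=\delta_{ij}$ for elements $\xi_1,\dots,\xi_r\in\fh$ inducing a basis of $\fh/\fn$.
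\end{proposition}

\begin{proof}
The proof has three steps.

\step{First step: A frame bundle}
Let $K$ be the group of linear isometries of $V$ that permute the leaves. A limit of elements of $K$ preserves the closed sets $\{\dim T_v\cV\le j\}$, and so does its inverse. As $T\cV$ is continuous on each stratum, the limit preserves $T\cV$. Thus $K$ is compact. The skew endomorphisms of $V$ that are tangent to $\cV$ form an $\operatorname{Ad}(K)$-invariant subspace $\fn$ of its Lie algebra.

Foliated fields span $TB$ locally. By Lemmas \ref{fields} and \ref{connection}, parallel transport along their flows gives foliated isometries between the fibers of $E$. So the foliated isometries $V\to E_b$ form a smooth principal $K$-bundle over $B$, to which the connection reduces. Let $P$ be its fiber product with the bundle of orthonormal frames of $Q$. This is a principal bundle with group $G=O(k)\times K$. We give it the connection form $\theta=(\theta',\theta'')$, where $\theta'$ is the transverse Levi-Civita connection of $\cB$ and $\theta''$ is the connection above. Let $\sigma$ be the $\R^k$-valued solder form, so that $d\sigma=-\theta'\wedge\sigma$.

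\step{Second step: A foliation on the frame bundle}
The curvature $\Theta$ of $\theta$ satisfies $\Theta(Z,\cdot)\in\fn$ whenever $Z$ projects into $T\cB$. Indeed, the curvature of $\theta'$ vanishes on such a vector. For $\theta''$, take a field $Z_1$ tangent to $\cB$ and a foliated field $Z_2$, with horizontal lifts $Z_1^h,Z_2^h$ on $E$. Up to sign, their curvature is the vertical linear field $[Z_1^h,Z_2^h]-[Z_1,Z_2]^h$. By Lemma \ref{connection} this field is tangent to $\F$, so in any frame it belongs to $\fn$.

Let $\bar\theta$ be $\theta$ modulo $\fn$. The form $\alpha=(\sigma,\bar\theta)$, with values in $\R^k\oplus\mathfrak g/\fn$, is surjective at each point. The structure equations and the previous paragraph give $i_Zd\alpha=0$ for $Z\in\ker\alpha$. So $\ker\alpha$ defines a $G$-invariant foliation of $P$ for which $\alpha$ is basic. It is spanned by the horizontal lift of $T\cB$ and by $\fn$.

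A vector field on which $\alpha$ is constant is foliated. This applies to the fundamental fields of $G$, and to the horizontal fields that project into $Q$ and have constant $\sigma$. All these fields are complete, since their projections to the complete manifold $B$ have constant speed and $G$ is compact. Together with the compactly supported fields tangent to the leaves, they span $TP$. Molino's theorem \cite{Mo0} (see also \cite[Ch.~4]{Mo}) says that, when the complete foliated fields of a regular foliation span every tangent space of a connected manifold, the leaf closures are the fibers of a locally trivial fibration. We apply it to each component of $P$.

\step{Third step: Reduction}
Let $(Y,\cY)$ be a leaf closure in $P$. Its image in $B$ is closed and saturated, hence equal to $B$. A basic form on $Y$ that vanishes at one point vanishes on a dense leaf, hence everywhere. So $\sigma|_Y$ has constant rank. Therefore the surjection $Y\to B$ has constant rank and is a submersion.

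Put $H=\{g\in G: Yg=Y\}$. Since $G$ permutes the leaf closures, the fibers of $Y\to B$ are the orbits of $H$. So $Y$ is a principal $H$-bundle, and $\fn\subset\fh$. Property (a) follows from Lemma \ref{connection}(b), and (b) is clear. For (c), take the components of $\sigma|_Y$, and those of $\bar\theta|_Y$ composed with an $H$-equivariant projection $\mathfrak g/\fn\to\fh/\fn$. They are pointwise independent, and their number is $\codim_Y\cY$.
\end{proof}

Each set $\Pi(Y\times\{v\})$ lies in one leaf closure. Hence a saturated open or closed subset of $E$ pulls back to $Y\times O$, with $O\subset V$ saturated and $H$-invariant. A saturated closed subset has compact image in $X$ exactly when $O$ is compact.

\section{Basic intersection cohomology}

We recall the definitions of \cite{SW1,SW2,SW3}, adding coefficients in a flat bundle $\cL$.

\prg{Perverse forms}
Blow up the singular strata in order of increasing leaf dimension, replacing each point by its normal sphere. The result is a manifold with corners $\wt M\to M$ with interior $R$. Over a conical chart it is the product of the $(u,z)$-space and $\wt{\Sp^n}\times[0,\infty[$. A {\em perverse form} is an $\cL$-valued form on $R$ that extends smoothly to $\wt M$. This is the inductive definition of the papers above, unwound as in \cite[\S2]{SW1}. The construction of $\wt M$ is local, commutes with products by manifolds, and is natural for diffeomorphisms preserving the stratification. In particular, smooth group actions preserving the stratification lift to $\wt M$.

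\prg{Perverse degree}
The open face $\partial_S$ of $\wt M$ associated with a singular stratum $S$ is a bundle over $S$, whose fiber is the regular stratum of the link. Pull a perverse form $\omega$ back to $\partial_S$. If the result is zero, put $\|\omega\|_S=-\infty$. Otherwise $\|\omega\|_S$ is the least $j\geq0$ such that the result is annihilated by contraction with any $j+1$ vectors tangent to the fibers. We have $\|\omega\wedge\eta\|_S\le\|\omega\|_S+\|\eta\|_S$, and $\|\omega\|_S\le0$ if $\omega$ is smooth on $M$.

\prg{The BIC}
A {\em perversity} $\pp$ assigns an element of $\mathbb Z\cup\{\pm\infty\}$ to each singular stratum. For a saturated open set $U$, let $\Om^*_\pp(U;\cL)$ be the complex of perverse forms $\omega$ on $U$ that are basic on $U\cap R$ and satisfy
\[
\max(\|\omega\|_S,\|d\omega\|_S)\le\pp(S)\quad\text{for every singular stratum }S.
\]
Its cohomology is the BIC $\IH^*_\pp(U/\F;\cL)$, which we shorten to $\IH^*_\pp(U;\cL)$. We omit $\cL$ when it is the trivial line bundle. The subscript $c$ denotes the subcomplex of forms whose support in $U$ has compact image in $X$, and its cohomology. When $M$ is compact these are the usual compact supports.

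The {\em top perversity} is
\[
\tp(S)=s-\codim_S\F-2=\codim_{\Sp^n}\G-1,
\]
where $\G$ is the link of $S$. Two perversities are {\em complementary} if $\qq=\tp-\pp$. A perversity on $M$ induces an $H$-invariant perversity on the slice of a tube, and a perversity on its sphere. This operation preserves $\tp$.

By (F1), a parallel section of $\cL$ on $U\cap R$ extends to $U$. So $\IH^0_{\overline0}(U;\cL)$ is the space of parallel sections of $\cL$ on $U$.

\prg{Mayer--Vietoris}
A cut-off function of the squared distance to a leaf closure, supported in a tube, is smooth and basic. So every covering of an open subset of $X$ has a subordinate partition of unity made of smooth basic functions. Multiplication by these functions preserves $\Om^*_\pp$. Hence $U\mapsto\Om^*_\pp(U;\cL)$ is a bounded complex of fine sheaves on $X$, and we have Mayer--Vietoris sequences. For the same reason, the algebraic duals $U\mapsto\Om^j_{\qq,c}(U;\cL)^*$ are fine sheaves.

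\medskip

The local calculation is the following (cf.\ \cite[\S\S3.5, 3.7]{SW2}). Let $V=\R^a\times c\Sp^n$ be a slice, and let $p_0$ and $q_0$ be the values of $\pp$ and $\qq$ on its stratum $\R^a$. Let $\mu$ be a compactly supported $(a+1)$-form on $\R^a\times\,]0,\infty[$ with integral $1$.

\begin{proposition}\label{cone}
We have
\[
\IH^i_\pp(V)\cong\begin{cases}\IH^i_\pp(\Sp^n)&i\le p_0,\\0&i>p_0,\end{cases}
\qquad
\IH^{a+1+j}_{\qq,c}(V)\cong\begin{cases}0&j\le q_0,\\\IH^j_\qq(\Sp^n)&j>q_0.\end{cases}
\]
Under the first isomorphism, the class of a cycle restricts to its class on a sphere of positive radius. The second is given by $[\beta]\mapsto[\mu\wedge\beta]$ and does not depend on $\mu$.
\end{proposition}

\begin{proof}
The usual homotopy operators on $\R^a$ do not increase perverse degrees, so we may take $a=0$. Then $\wt V=\wt{\Sp^n}\times[0,\infty[$. Restriction to $t=0$ maps $\Om^*_\pp(V)$ onto the truncation of $\Om^*_\pp(\Sp^n)$ consisting of the forms of degree $<p_0$ and the cycles of degree $p_0$. Integration from $0$ to $t$ shows that the kernel is acyclic. With compact supports, integration from $0$ to $\infty$ identifies the cohomology of the kernel with $\IH^{*-1}_\qq(\Sp^n)$. Up to sign, the connecting map is then induced by the inclusion of the truncation. Finally, two choices of $\mu$ differ by the differential of a compactly supported form.
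\end{proof}

\section{The BIC of a tube}

We fix a tube $T=Y\times_HV$ as in Proposition \ref{model}, and a flat bundle $\cL$ on it. Radial parallel transport identifies $\cL$ with $\pi^*(\cL|_B)$.

\prg{Coefficients}
Let $W(\cL)$ be the space of sections of the pull-back of $\cL$ to $Y$ that are parallel along the leaves of $\cY$. The leaves are dense, so a nonzero element of $W(\cL)$ vanishes nowhere. Thus $W(\cL)$ is a finite dimensional representation of $H$. Put
\[
A={\textstyle\bigwedge^*}(\sigma_1,\dots,\sigma_k,\vartheta_1,\dots,\vartheta_r),\qquad
F^i(\cL)={\textstyle\bigwedge^i}(\sigma_1,\dots,\sigma_k)\otimes W(\cL).
\]
By Proposition \ref{model}(c), the complex of $\cL$-valued basic forms of $\cY$ is $A\otimes W(\cL)$.

\prg{The action of $H$ on the slice}\label{action}
The action of $H$ lifts to $\wt V$ and preserves $\Om^*_\pp(V)$ and $\Om^*_{\pp,c}(V)$. So do the averages over $H$, since the conditions defining these complexes are pointwise and linear. For $\xi\in\fh$, the fundamental field is foliated and tangent to the faces of $\wt V$, and its flow preserves their fibrations. Hence $i_\xi$ and $L_\xi$ do not increase perverse degrees. From $di_\xi=L_\xi-i_\xi d$ we see that $i_\xi$ preserves both complexes.

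For a cycle $\eta$ we have
\begin{equation}\label{homotopy}
(\exp\xi)^*\eta-\eta=d\int_0^1(\exp t\xi)^*i_\xi\eta\,dt ,
\end{equation}
with a primitive that is smooth in $\xi$. So the identity component of $H$ acts trivially in cohomology. Using \eqref{homotopy} and a partition of unity on $H$, we also get
\begin{equation}\label{average}
\Big[\int_H\phi(h)\,h^*\eta\,dh\Big]=\int_H\phi(h)\,[h^*\eta]\,dh
\end{equation}
for every smooth function $\phi$ on $H$. We write $\Av$ for the average over $H$.

\medskip

The next result replaces the computation made for $K\times_HN$ in \cite[\S3]{SW3}.

\begin{proposition}\label{complex}
{\rm(a)} The map $\Pi^*$ identifies $\Om^*_\pp(T;\cL)$ with the complex of invariant and horizontal elements of $A\otimes W(\cL)\otimes\Om^*_\pp(V)$, for the diagonal action of $H$.

{\rm(b)} Setting $\vartheta_1=\dots=\vartheta_r=0$ gives an isomorphism of graded spaces
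\[
\Om^*_\pp(T;\cL)\cong\bigoplus_{i=0}^kC^i_\pp(\cL),\qquad C^i_\pp(\cL)=\big(F^i(\cL)\otimes\Om^*_\pp(V)\big)^H,
\]
which respects products and supports. On $C^i_\pp(\cL)$ the differential of $T$ becomes $(-1)^i\,1\otimes d$ plus terms in $C^{i+1}_\pp(\cL)\oplus C^{i+2}_\pp(\cL)$.

The same statements hold with the subscript $c$.
\end{proposition}

\begin{proof}
(a) The map $\Pi$ is a principal $H$-bundle. By Proposition \ref{model}(a) it pulls the stratification of $T$ back to the product of $Y$ and the stratification of $V$. So it lifts to a principal $H$-bundle $Y\times\wt V\to\wt T$. The lift sends the fibers of the faces diffeomorphically onto the fibers of the faces. Therefore $\omega$ is perverse if and only if $\Pi^*\omega$ is, and they have the same perverse degrees. Also, $\omega$ is basic if and only if $\Pi^*\omega$ is basic for $\cY\times\cV$. The forms $\Pi^*\omega$ are the invariant horizontal ones. It remains to show that
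\begin{equation}\label{product}
\Om^*_\pp(Y\times V;\cL)=A\otimes W(\cL)\otimes\Om^*_\pp(V).
\end{equation}

A basic form for $\cY\times\cV$ is uniquely a sum of monomials in the $\sigma_i$ and $\vartheta_j$, multiplied by forms that contain no differential from $Y$. Evaluate one of these coefficients on fixed vectors of $V$. The resulting section over $Y$ is parallel along $\cY$, so it belongs to $W(\cL)$. The form is thus a finite sum $\sum e_j\wedge\eta_j$, where $(e_j)$ is a basis of $A\otimes W(\cL)$ and the $\eta_j$ are basic forms on the regular stratum of $V$. The $e_j$ are pointwise independent. So the sum is perverse if and only if all the $\eta_j$ are, and its perverse degree is the maximum of theirs. In its differential $\sum de_j\wedge\eta_j+\sum\pm e_j\wedge d\eta_j$, the first sum obeys the same bound. So the condition on the differential is the condition on the $d\eta_j$. This proves \eqref{product}.

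(b) Let $\iota_j$ be the contraction with the diagonal fundamental field of $\xi_j$. It acts on \eqref{product} by \ref{action}. Contraction with an element of $\fn$ is zero, by Proposition \ref{model}(b). So the horizontal elements are those annihilated by all the $\iota_j$. The commuting projectors $1-\vartheta_j\iota_j=\iota_j\vartheta_j$ have a product
\[
\hor=\prod_{j=1}^r(1-\vartheta_j\iota_j).
\]
This operator projects onto the horizontal elements. It annihilates the subspace $J$ of multiples of the $\vartheta_j$, and it is the identity modulo $J$. Hence the quotient map by $J$ is an isomorphism on horizontal elements, with inverse $\hor$. It is multiplicative and $H$-equivariant, and we take invariants.

For $\omega\in C^i_\pp(\cL)$ we have
\[
d(\hor\omega)\equiv d\omega-\sum_jd\vartheta_j\wedge\iota_j\omega\pmod J .
\]
The differential of $A\otimes W(\cL)$ raises the degree in the $\sigma$'s by one, modulo $J$. The operator $\iota_j$ preserves that degree, and $d\vartheta_j$ has degree two. This gives the form of the differential.

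The assertions on supports follow from the last paragraph of Section 1.
\end{proof}

\begin{corollary}\label{finitetube}
If $\IH^*_\pp(V)$ is finite dimensional, then so is $\IH^*_\pp(T;\cL)$.
\end{corollary}

\begin{proof}
The subcomplexes $\bigoplus_{j\geq i}C^j_\pp(\cL)$ form a finite filtration, with quotients $(C^i_\pp(\cL),\pm1\otimes d)$. The chain map $\Av$ makes $C^i_\pp(\cL)$ a direct summand of $F^i(\cL)\otimes\Om^*_\pp(V)$. The cohomology of this last complex is the finite dimensional space $F^i(\cL)\otimes\IH^*_\pp(V)$.
\end{proof}

\section{Finiteness of the BIC}

An intersection of tubes need not be a tube. To pass from tubes to $M$ we use the classical finiteness argument of Wilder (cf.\ \cite[II.17]{Br}), which does not require a good covering. We regard saturated open sets as open subsets of $X$, and write $U'\Subset U$ when the closure of $U'$ in $X$ is compact and contained in $U$.

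\begin{theorem}\label{finite}
Let $\F$ be an SRF on a complete manifold $M$, let $\pp$ be a perversity and let $\cL$ be a flat bundle on $M$. For $U'\Subset U$, the restriction $\IH^*_\pp(U;\cL)\to\IH^*_\pp(U';\cL)$ has finite rank. In particular, $\IH^*_\pp(M/\F;\cL)$ is finite dimensional whenever the space of leaf closures is compact.
\end{theorem}

\begin{proof}
We use induction on $\dim M$, the case of a point being trivial.

\step{First step: Tubes}
A slice is either foliated by points or of the form $\R^a\times c\Sp^n$ with $n<\dim M$. In the second case the BIC of the sphere is finite dimensional by induction. In both cases the slice has finite dimensional BIC, by the Poincar\'e lemma or by Proposition \ref{cone}. By Corollary \ref{finitetube}, so does every tube.

\step{Second step: Globalization}
We omit $\pp$ and $\cL$, and prove the assertion in degree $j$ by induction on $j$. It is trivial for $j<0$. Fix $U$. Call an open set $O\subset U$ {\em small} if $\IH^j(U)\to\IH^j(O)$ has finite rank. Tubes contained in $U$ are small, and so are open subsets of small sets.

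Let $O_1,O_2$ be small and let $O_i'\Subset O_i$. We claim that $O_1'\cup O_2'$ is small. The classes on $U$ that vanish on both $O_1$ and $O_2$ form a subspace of finite codimension. Their restrictions to $O_1\cup O_2$ come from $\IH^{j-1}(O_1\cap O_2)$ through the Mayer--Vietoris connecting map. By naturality, their restrictions to $O_1'\cup O_2'$ come from the image of
\[
\IH^{j-1}(O_1\cap O_2)\longrightarrow\IH^{j-1}(O_1'\cap O_2').
\]
This image is finite dimensional by the induction on $j$, which proves the claim.

So the family of compact subsets of $U$ that have a small neighborhood is closed under finite unions. It contains a neighborhood of each point, hence it contains every compact subset of $U$. Thus $U'$ is small. When $X$ is compact we may take $U'=U=X$.
\end{proof}

\section{Poincar\'e duality}

In the regular case the twist is Sergiescu's orientation sheaf \cite{Se}. In the singular case we characterize it by a single non-vanishing property.

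\prg{Traces}
A {\em trace} on a saturated open set $U$ is a pair $(\cP,\tau)$. Here $\cP$ is a flat line bundle on $U$, and $\tau$ is a linear form on $\IH^s_{\tp,c}(U;\cP)$ whose restriction to each component of $U$ is nonzero. Basic forms of degree $s$ are closed, so $\tau$ is a linear form on $\Om^s_{\tp,c}(U;\cP)$ that vanishes on boundaries. For complementary perversities, $(\alpha,\beta)\mapsto\tau(\alpha\wedge\beta)$ induces a map
\begin{equation}\label{PD}
\IH^i_\pp(U;\cL)\longrightarrow\IH^{s-i}_{\qq,c}(U;\cL^*\otimes\cP)^* .
\end{equation}

We call $\cL$ {\em admissible} if it has rank one or carries a Euclidean metric that is parallel along the leaves. In that case, on any tube, the evaluation pairing
\begin{equation}\label{W}
W(\cL)\times W(\cL^*)\longrightarrow W(\R)=\R
\end{equation}
is perfect. Indeed, in rank one a nonzero element of either space has an inverse in the other. With a metric, the two spaces are identified and the pairing is positive definite.

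\begin{theorem}\label{duality}
Let $\F$ be an SRF on a complete manifold $M$, and let $U$ be a saturated open set.

{\rm(a)} The manifold $M$ carries a trace.

{\rm(b)} A trace on $U$ restricts to a trace on each saturated open subset. For any trace on $U$, any admissible $\cL$ and any complementary perversities, the map \eqref{PD} is an isomorphism.

{\rm(c)} If $(\cP,\tau)$ and $(\cP',\tau')$ are traces on $U$, there is a unique isomorphism of flat bundles $\phi\colon\cP'\to\cP$ with $\tau'=\tau\circ\phi$.
\end{theorem}

\begin{proof}
We use induction on $\dim M$, the case of a point being trivial.

\step{First step: The slice}
We claim that the slice $V$ of a tube has the following properties.
\begin{itemize}
\item[(i)] $\IH^l_{\tp,c}(V)$ has dimension one.
\item[(ii)] If $\tau_V$ is a nonzero linear form on this space, then it pairs the finite dimensional spaces $\IH^i_\pp(V)$ and $\IH^{l-i}_{\qq,c}(V)$ perfectly.
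\item[(iii)] Such a $\tau_V$ is nonzero on the forms with compact support in any given nonempty saturated open subset of $V$.
\end{itemize}
This is classical if $V$ is foliated by points. Otherwise $V=\R^a\times c\Sp^n$. Put $e=\codim\G$, so that $l=a+1+e$ and $p_0+q_0=e-1$. The induction hypothesis applies to $\G$. It has a trace with trivial line bundle: for $n\geq2$ because $\Sp^n$ is simply connected, and for $n=1$ because $\G$ has a single leaf. So $\IH^e_\tp(\Sp^n)$ has dimension one, and Proposition \ref{cone} gives (i).

By the same proposition, $\beta\mapsto\tau_V(\mu\wedge\beta)$ is a trace on $\Sp^n$. Since $i\le p_0$ is equivalent to $e-i>q_0$, the pairing in (ii) is either a pairing of zero spaces or, up to sign, the pairing of the sphere. This proves (ii), the dimensions being finite by Theorem \ref{finite}. A nonempty saturated open subset of $V$ contains a product $D\times O$, with $D\subset\R^a\times\,]0,\infty[$ open and $O\subset\Sp^n$ open and saturated, both nonempty. Choose $\mu$ supported in $D$ and apply (b) to $O$. This proves (iii).

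\step{Second step: Duality on a tube}
Let $(\cP,\tau)$ be a trace on a tube $T$. Since $\tau\neq0$, Proposition \ref{complex} shows that $W(\cP)\neq0$. So $W(\cP)$ is spanned by a nowhere vanishing section, and $W(\cL^*\otimes\cP)=W(\cL^*)\otimes W(\cP)$. By \eqref{W}, the product
\begin{equation}\label{FF}
F^i(\cL)\times F^{k-i}(\cL^*\otimes\cP)\longrightarrow F^k(\cP)
\end{equation}
is a perfect pairing with values in a line. Let $\nu$ be a generator of this line. The forms of degree $s$ on $T$ are the elements of $(\R\nu\otimes\Om^l_{\tp,c}(V))^H$. Put
\[
\tau_V(\eta)=\tau\big(\Av(\nu\otimes\eta)\big),\qquad\eta\in\Om^l_{\tp,c}(V).
\]
This linear form is nonzero. It vanishes on boundaries, because on $C^k_{\tp,c}(\cP)$ the differential of $T$ is exactly $\pm1\otimes d$. So the first step applies to it. By (iii) and the last paragraph of Section 1, $\tau$ is nonzero on every nonempty saturated open subset of $T$.

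The pairing $\tau(\alpha\wedge\beta)$ defines a chain map, up to signs, from $\Om^*_\pp(T;\cL)$ to the dual of $\Om^{s-*}_{\qq,c}(T;\cL^*\otimes\cP)$. It vanishes on $C^i_\pp(\cL)\times C^j_{\qq,c}(\cL^*\otimes\cP)$ when $i+j>k$. So it is a filtered map, for the filtration of Corollary \ref{finitetube} and the dual filtration. By the Five Lemma, it is enough to show that the complexes $C^i_\pp(\cL)$ and $C^{k-i}_{\qq,c}(\cL^*\otimes\cP)$, with differential $1\otimes d$, are perfectly paired in cohomology.

These complexes are the invariant parts of
\[
F^i(\cL)\otimes\Om^*_\pp(V)\qquad\text{and}\qquad F^{k-i}(\cL^*\otimes\cP)\otimes\Om^*_{\qq,c}(V).
\]
On the two larger complexes, $\tau(\Av(\alpha\wedge\beta))$ is the tensor product of \eqref{FF} and of the pairing in (ii), up to sign. It is therefore perfect on their finite dimensional cohomologies. Let $\alpha$ be an invariant cycle that is not the boundary of an invariant element. By averaging, it is not a boundary at all. So there is a cycle $\beta$ with
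\[
0\neq\tau\big(\Av(\alpha\wedge\beta)\big)=\tau(\alpha\wedge\Av\beta),
\]
and $\Av\beta$ is an invariant cycle. The same argument applies with the two factors exchanged. Hence \eqref{PD} is an isomorphism for $T$.

\step{Third step: Proof of (b)}
Let $(\cP,\tau)$ be a trace on $U$. Let $U_0$ be the union of the saturated open sets on which $\tau$ vanishes. By a partition of unity, $\tau$ vanishes on $U_0$. If $x\in U\setminus U_0$, then $\tau$ is a trace on any tube $T\subset U$ containing $x$, and $T\cap U_0=\emptyset$ by the second step. So $U_0$ is open and closed in $U$. It contains no component of $U$, hence it is empty. This proves the first assertion.

Up to signs, the pairing defines a morphism
\[
\Om^*_\pp(-;\cL)\longrightarrow\Om^{s-*}_{\qq,c}(-;\cL^*\otimes\cP)^*
\]
of bounded complexes of fine sheaves on the image of $U$ in $X$. By the second step it is a quasi-isomorphism on the sections over each tube, hence on the stalks. It is therefore a quasi-isomorphism on global sections.

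\step{Fourth step: Proof of (c)}
Apply (b) to $(\cP,\tau)$ with $\cL=\operatorname{Hom}(\cP',\cP)$, $\pp=\overline0$ and $i=0$. It says that each linear form on $\IH^s_{\tp,c}(U;\cP')$ is $\tau\circ\phi$ for a unique parallel section $\phi$ of $\cL$. For the form $\tau'$, this section is nonzero on each component, so it is an isomorphism.

\step{Fifth step: A trace on a tube}
We begin on $B$. Let $o$ be the transverse orientation bundle of $\cB$, and let $\nu_B$ be its $o$-valued transverse volume form. The leaves are dense, so the spaces of basic forms are finite dimensional and $\Om^k(B/\cB;o)=\R\nu_B$. The transverse Hodge star shows that the product pairs $\Om^i(B/\cB)$ and $\Om^{k-i}(B/\cB;o)$ perfectly. Hence there is a basic $1$-form $\kappa$ such that
\[
d\beta=\kappa\wedge\beta\qquad\text{for all }\beta\in\Om^{k-1}(B/\cB;o).
\]
For $\gamma\in\Om^{k-2}(B/\cB;o)$ we get
\[
d\kappa\wedge\gamma=d(\kappa\wedge\gamma)+\kappa\wedge d\gamma=\kappa\wedge\kappa\wedge\gamma+dd\gamma=0 .
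\]
So $d\kappa=0$. Let $\cQ$ be the bundle $o$ with the flat connection $d-\kappa$. It has the same basic forms as $o$, and its differential vanishes in degree $k-1$. Thus $H^k(B/\cB;\cQ)=\R\nu_B$.

Choose $\tau_V$ as in (ii), and extend it by zero in the lower degrees. By (i) and \eqref{homotopy}, $H$ acts on $\IH^l_{\tp,c}(V)$ through a character $\epsilon\colon H\to\{\pm1\}$. Let $\mathcal S$ be the flat line bundle on $B$ associated with $Y$ and $\epsilon$, and put $\cP=\pi^*(\cQ\otimes\mathcal S)$. Then $W(\cP)$ is $W(\cQ)$ with the action of $H$ twisted by $\epsilon$. The map
\[
1\otimes\tau_V\colon A\otimes W(\cP)\otimes\Om^*_{\tp,c}(V)\longrightarrow A\otimes W(\cQ)
\]
commutes with $d$ and with $H$. It also commutes with the contractions by $\fh$, since $\tau_V\circ i_\xi=0$ for degree reasons. The invariant horizontal elements of its target are the $\cQ$-valued basic forms of $B$. By Proposition \ref{complex}(a) we obtain a map
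\[
\tau\colon\IH^s_{\tp,c}(T;\cP)\longrightarrow H^k(B/\cB;\cQ)\cong\R .
\]
By \eqref{average} there is a form $\eta$ with $\tau_V(\eta)=1$ and $h^*\eta=\epsilon(h)\eta$ for all $h\in H$. The pull-back of $\nu_B$ to $Y$ lies in $F^k(\cQ)$. The element $\hor(\nu_B\otimes\eta)$ is invariant and horizontal, and it is sent to $\nu_B$. So $(\cP,\tau)$ is a trace on $T$.

\step{Sixth step: Proof of (a)}
Cover $M$ by tubes $T_i$ with traces $(\cP_i,\tau_i)$. By (b) and (c), these traces are uniquely isomorphic on each $T_i\cap T_j$. Uniqueness gives the cocycle condition, so the $\cP_i$ glue to a flat line bundle $\cP$. Take a subordinate basic partition of unity $(f_i)$ and put $\tau(\omega)=\sum\tau_i(f_i\omega)$. The sum is finite, and $\tau$ restricts to $\tau_i$ on $T_i$. It vanishes on $d\eta=\sum d(f_i\eta)$. So $(\cP,\tau)$ is a trace on $M$.
\end{proof}

\prg{The compact case}
From now on $(\cP,\tau)$ is the trace of $M$, and $o$ is the transverse orientation bundle of $\F$ on $R$. A metric on $R$ determines the mean curvature form $\kappa$ of the leaves and their characteristic form $\chi$, which takes values in the orientation bundle of the leaves. Rummler's formula \cite{Ru} gives
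\begin{equation}\label{rummler}
d(\beta\wedge\chi)=(d\beta-\kappa\wedge\beta)\wedge\chi
\end{equation}
for each $o$-valued basic form $\beta$ of degree $s-1$. The foliation is {\em taut} on $R$ if $\kappa=0$ for some metric.

\begin{corollary}\label{compact}
Let $M$ be compact.

{\rm(a)} There is a bundle-like metric on $R$ for which $\kappa$ is basic and closed, $\cP|_R$ is the bundle $o$ with the connection $d-\kappa$, and $\tau(\omega)=\int_R\omega\wedge\chi$. The integral converges for all $\omega\in\Om^s_\tp(M;\cP)$.

{\rm(b)} The following conditions are equivalent:
\begin{itemize}
\item[-] $\IH^i_\pp(M/\F)\cong\IH^{s-i}_\qq(M/\F)^*$ for all $i$ and all complementary perversities;
\item[-] the flat bundle $\cP$ is trivial;
\item[-] $\F$ is transversally orientable and taut on $R$.
\end{itemize}
They hold if $H^1(M;\mathbb Z/2)=0$.
\end{corollary}

\begin{proof}
(a) By \cite[Theorem 1.2]{A}, the projective blow-up of $M$ along the leaves of minimal dimension carries an SRF that agrees with $\F$ off the exceptional divisor. Repeating the operation gives a regular Riemannian foliation on a compact manifold $\widehat M\supset R$.

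Over a conical chart, one blow-up is doubly covered by the space of the $(u,z,y,t)$ with $y\in\Sp^n$, $t\in\R$ and $v=ty$. The lifted foliation is the product foliation with link $\G$ for $t>0$, and with link $-\G$ for $t<0$. Its regular points are dense in $\{t=0\}$, so continuity gives $T\G=T(-\G)$ on a dense set. By Lemma \ref{fields}(a), two SRFs that agree on a dense set are equal. So $\G=-\G$, and the lifted foliation is the product foliation for all $t$. The spherical blow-up is the half $t\geq0$. By induction on the number of blow-ups, the inclusion of $R$ extends to a smooth map $\wt M\to\widehat M$ that is locally the inclusion of an orthant.

By \cite{D}, a Riemannian foliation on a compact manifold has a bundle-like metric with basic mean curvature form, and this form is closed \cite{AL}. Take such a metric on $\widehat M$. Then $o$, $\kappa$ and $\chi$ extend smoothly to $\wt M$. By \eqref{rummler}, $\int_R\omega\wedge\chi$ is a trace on $R$ for the bundle $(o,d-\kappa)$. It is nonzero on the transverse volume form multiplied by a basic bump function. Theorem \ref{duality}(c) identifies this trace with the restriction of $(\cP,\tau)$. The identification is parallel, so it extends to $\wt M$. As $\wt M$ is compact, the integral converges for every $\omega\in\Om^s_\tp(M;\cP)$.

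Let $\beta\in\Om^{s-1}_\tp(M;\cP)$. Its pull-back to a face $\partial_S$ is a basic form of top degree. If it were nonzero, its perverse degree would be $\codim\G=\tp(S)+1$. So it is zero. By \eqref{rummler} and Stokes' theorem on $\wt M$, the integral vanishes on $d\beta$. It therefore defines a linear form on the line $\IH^s_\tp(M;\cP)$. This form agrees with $\tau$ on the forms supported in $R$, so it equals $\tau$.

(b) If $\cP$ is trivial, Theorem \ref{duality} gives the first condition. Conversely, the first condition gives $\IH^s_\tp(M)\neq0$. So $M$ has a trace with trivial bundle, and $\cP$ is trivial by uniqueness.

If $\cP$ is trivial, then by (a) the bundle $o$ is trivial and $\kappa=df$, with $f$ basic. Rescaling the metric along the leaves so that $\chi$ becomes $e^f\chi$ makes the leaves minimal. Conversely, if $o$ is trivial and some metric on $R$ has $\kappa=0$, then \eqref{rummler} gives a trace on $R$ with trivial bundle. So $\cP$ has a nonzero parallel section on $R$, which extends to $M$.

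Finally, if $H^1(M;\mathbb Z/2)=0$ then $H_1(M;\mathbb Z)$ is finite of odd order, and every flat real line bundle on $M$ is trivial.
\end{proof}

\prg{Remarks}

\smallskip
(a) For a transversally orientable SRF on a compact manifold, the equivalence between tautness on $R$ and $\IH^s_\tp(M/\F)\neq0$ is due to \cite{RSW1}. That the \'Alvarez class $[\kappa]$ of $R$ extends to $M$ is proved in \cite{RSW3}. Corollary \ref{compact} shows that this class, together with $o$, is the only obstruction to untwisted duality in all degrees. The twist is needed already for Carri\`ere's non-taut flow \cite{C}.

\smallskip
(b) The compactness of $X$ cannot be removed from the last assertion of Theorem \ref{finite}, as a surface of infinite genus foliated by points shows. Nor does the theorem extend to all conical foliations: a regular foliation on a compact manifold can have infinite dimensional basic cohomology \cite{Sch}.

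\smallskip
(c) Some condition on $\cL$ is needed in Theorem \ref{duality}(b). On a circle with a single leaf, the map \eqref{PD} is zero, between nonzero spaces, when the monodromy of $\cL$ is a unipotent Jordan block of size two.

\end{document}
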